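# Rigidity transitions in three-dimensional amorphous networks: a proof of the intermediate phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stress-free covalent networks $B_xA_{1-x}$ in equilibrium on a three-dimensional skeleton, using an exact constraint count and no limit on cluster size. For strong chemical order we prove that the rigidity transition and the stress transition are distinct in the thermodynamic limit. The stress transition lies at $\bar r_{c2}=2+2/(5-2\eta)$, where $\eta$ is the number of edge-sharing rings per $B$ atom. The width of the intermediate phase is obtained to leading order. It scales as the fourth power of the fraction of corner-sharing bridges, and it does not vanish when small rings are absent. To the same order, the probability that rigidity percolates rises linearly from zero to one across this phase.

PACS: 61.43.Fs, 64.60.ah

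Phillips and Thorpe explained the special role of the mean coordination number $\bar r=2.4$ in covalent glasses by balancing bond-stretching and bond-bending constraints against degrees of freedom [1,2]. Experiments on chalcogenides later showed two thresholds, $\bar r_{c1}$ and $\bar r_{c2}$ [3]. The phase between them was attributed to self-organization, by which a network becomes rigid while still avoiding stress [4]. Micoulaut [5] analysed it with size-increasing cluster approximations (SICA), counting constraints on clusters of up to four units. He obtained two transitions, with a width $\Delta\bar r=\bar r_{c2}-\bar r_{c1}$ that grows with the fraction of edge-sharing (ES) tetrahedra (see also [6]).

Equilibrium ensembles of self-organized networks have since been solved on Bethe lattices [7,8] and simulated on the triangular lattice [9]. In those simulations the percolation probability rises almost linearly across the intermediate phase, and it was suggested that the linearity may be exact. Other simulations relate the width to the spread of chain lengths [10]. Rigorous results exist for the rigidity of random graphs [11] and for the connectivity analogue, random forests [12]. We know of no proof that an equilibrium intermediate phase of rigidity exists in finite dimension.

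Do the two transitions survive when clusters of all sizes are included in three dimensions? If so, what sets the width, and what do rings change? We answer these questions for a model of Group IV chalcogenides such as $Ge_xSe_{1-x}$. The exact constraint count takes the form of a random-field Ising energy. We control it with the Imry–Ma comparison of surface and bulk [13], using coarse graining in the manner of Ref. [14] and an induction over scales in the spirit of Ref. [15]. Here the field is not independent, since it is conditioned on the absence of stress, and it has no sign symmetry. Log-concavity of matroid polynomials [16,17] takes the place of independence.

***Construction.*** The network is built on a *skeleton*: a connected, simple, four-coordinated net, periodic in three directions, with any finite unit cell. We require that at least eight links leave every finite set of three or more nodes. The diamond net is an example [18]. We impose periodic boundary conditions on $n^3$ cells, with $n$ a power of two. This gives a set $V$ of $N$ nodes, and $2N$ links.

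Each node is either a four-fold $B$ atom or an open chain of ES tetrahedra, which also has four free bonds. These chains may be prescribed in any way, and $\eta<1$ denotes the number of ES rings per $B$ atom. Each link $e$ is a *bridge* of $k_e\ge1$ two-fold $A$ atoms. Writing the mean bridge length as $2+f$ and counting atoms, we get

$$\bar r=2+2x=2+\frac{2}{5-2\eta+2(1-\eta)f}.\tag{1}$$

A bridge has one permanent atom and $M+1$ sites, each of which can hold one further atom. Here $M\ge4$ is fixed. One site is *favourable*, since filling it alone gives the isostatic unit $B$–$A$–$A$–$B$. The other $M$ sites are *unfavourable*. There are two kinds of *defect*: an empty favourable site, with weight $\varepsilon$, and a filled unfavourable site, with weight $\varepsilon/M$.

At fixed composition these are Gibbs weights, with $\varepsilon^2=Me^{-\Delta E/T_f}$ for an energy gap $\Delta E$ between the sites and a fictive temperature $T_f$. Small $\varepsilon$ corresponds to the regime of Ref. [5] in which isostatic bonding dominates. The total weight $\lambda_k$ of a bridge of length $k$ is given by $\sum_k\lambda_kz^{k-1}=(\varepsilon+z)(1+\varepsilon z/M)^M$ (Table I).

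| Length $k$ | Bars $w$ | Weight $\lambda_k$ (leading order) | Role |
|---|---|---|---|
| 1 | 4 | $\varepsilon$ | corner-sharing |
| 2 | 3 | $1$ | isostatic |
| 3, 4, 5 | 2, 1, 0 | $\binom M{k-2}(\varepsilon/M)^{k-2}$ | weakened link |
| $\ge6$ | 0 | $\binom M{k-2}(\varepsilon/M)^{k-2}$ | holds $k-5$ floppy modes |

*Table I. The bridges. A bridge of length $k$ acts as $w=(5-k)_+$ bars between its end nodes, where $y_+=\max(y,0)$.*

The atoms are in generic positions. As in Ref. [2], we count five angular constraints per $B$ atom, and we count the duplicated diagonals of an ES ring only once. Maxwell counting then gives $2Nf-6$ floppy modes, rigid motions excluded.

The true number $F$ is given by the molecular theorem [19]. If every atom has at least two bonds, then $F$ is the maximum of $6(|\mathcal P|-1)-5c(\mathcal P)$ over partitions $\mathcal P$ of the atoms, where $c(\mathcal P)$ counts the bonds between different parts.

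In an optimal partition the parts are connected. Each ES chain lies in one part, because merging the $p\ge2$ parts that meet a four-membered ring gains at least $6-p$. A bridge cut at $c\ge1$ bonds contributes $c-6$. Its best contribution is therefore $k-5$ if its ends are in different parts, and $(k-5)_+$ otherwise. It follows that

$$F=2Nf-6+\max_{\mathcal P}\sum_{S\in\mathcal P}\,[6-H(S)],\qquad H(S)=6|S|-w(E(S)).\tag{2}$$

Now $\mathcal P$ runs over partitions of the nodes, $E(S)$ is the set of links inside $S$, and a function evaluated on a set means its sum over that set.

The network is thus *stress-free*, meaning that it has no redundant constraint, exactly when $H(S)\ge6$ for all nonempty $S$. Our ensemble consists of the stress-free networks of given composition, with the weights above. Averages are written $\langle\cdot\rangle$.

A set with $H(S)=6$ is *tight*. By Eq. (2), these are the node sets of rigid subnetworks. Tight sets are connected. Since $H$ is submodular, two tight sets that meet have a tight union and a tight intersection. The maximal tight sets with two or more nodes are the *rigid clusters*. We say that rigidity *percolates* if one of them has more than $N/2$ nodes, and we call the probability of this event $\theta$.

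***Results.*** Let

$$f_c=\binom M4\Big(\frac{\varepsilon}{M}\Big)^4 .$$

**Theorem.** *There are constants $\varepsilon_0,f_0,C>0$, depending only on the skeleton and on $M$, such that the following holds for $0<\varepsilon\le\varepsilon_0$, $f\le f_0$, $n\ge n_0(\varepsilon)$ and any choice of ES chains.*

*(i) Stress-free networks exist if and only if $f\ge3/N$. For $f<0$, every network has more than $2N|f|$ redundant constraints.*

*(ii) For $f\ge3/N$,*

$$\big|\,\theta-(1-f/f_c)_+\big|\le C\varepsilon .$$

*If also $f\le\varepsilon^3$, then on average at most $C\varepsilon^5N$ nodes lie in a non-percolating rigid cluster or are missed by a percolating one.*

*(iii) For $f\ge(1+C\varepsilon)f_c$, a given node lies in a rigid cluster of $m$ or more nodes with probability at most $C'e^{-c'm}$. The constants $C',c'>0$ may depend on $\varepsilon$ but not on $n$. In particular $\theta\to0$ as $n\to\infty$.*

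The stress transition, defined as in Ref. [5] as the point beyond which stress is unavoidable, is at $f=0$. The rigidity transition is at $f=f_c[1+O(\varepsilon)]$. Equation (1) then gives

$$\bar r_{c2}=2+\frac2{5-2\eta},\qquad \Delta\bar r=\frac{4(1-\eta)}{(5-2\eta)^2}\binom M4\Big(\frac\varepsilon M\Big)^4[1+O(\varepsilon)],\tag{3}$$

and between the two transitions

$$\theta=\frac{\bar r-\bar r_{c1}}{\Delta\bar r}+O(\varepsilon).\tag{4}$$

The proof has seven steps. The first six show that rigidity is essentially all or nothing, and the last one computes $\theta$. Throughout, $\rho=\varepsilon+f$ is small, $n$ is large, and $C,c>0$ are constants that depend only on the skeleton and on $M$.

*1. Geometry.* Distances are measured in cells, with the maximum norm. Cubes are dyadic cubes of cells unless they are said to be shifted, and $|b|$ is the number of nodes in a cube $b$. *Near* a cube of side $s$ means within distance $3s$ of it. The links leaving $S$ form the boundary $\partial S$. The components of $V\setminus S$ are the *holes* of $S$.

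Choose $R$ such that links have length at most $R$, nodes in equal or adjacent cells are joined by paths of at most $R$ links, and cycles of diameter at most $R$ generate all cycles of the infinite net. The isoperimetric and Poincaré inequalities of the cubic lattice then carry over:

$$|S|\le C|\partial S|^{3/2}\ \ \text{if }|S|\le N/2,\qquad |\sigma_b-\sigma_{b'}|\le \frac{C}{s^2}\,\#\{e\in\partial S\text{ near }b\}.\tag{5}$$

Here $\sigma_b$ is the fraction of $b$ occupied by $S$, the cube $b$ has side $s\ge R$, and $b'$ is its parent. The first inequality and the hypothesis on the skeleton give $|\partial S|\ge4$ for all $S\neq\emptyset,V$.

Split $\partial S$ into *contours* by joining links that are within distance $R$. A contour of diameter $d\le n/10$ is the boundary of a set of diameter at most $d+C$. Indeed, it meets each generating cycle an even number of times, so its lift is a cut of the infinite net (compare [20]). One side of this cut contains everything outside a slightly enlarged bounding box.

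We also need a counting bound. Consider walks of $\ell$ bounded steps from a given point. The number of ways to choose $q$ cubes of a given side that are all near one such walk is at most

$$[C(1+\ell/q)]^{3q}.\tag{6}$$

To see this, list the cubes in the order in which the walk comes near them. In units of the side, their successive displacements form a vector in $\mathbb Z^{3q}$ of $\ell^1$ norm at most $C(q+\ell)$.

*2. Fluctuations.* A link with $y$ empty sites has $w=(y-M+3)_+$. Regard the empty sites as parallel edges. The network is stress-free exactly when, after discarding up to $M-3$ of them on each link, the rest split into six forests. By the matroid union theorem [21], these sets of sites are the independent sets of a matroid. At fixed composition they are the bases of a truncation of this matroid, and the filled sites are the bases of its dual.

We use two facts about a random basis $I$ of a matroid of rank $r$, drawn with product weights.

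- The function $\ln\langle\prod_{a\in I}z_a\rangle$ is concave for positive $z$ [16].
- Let $P(I\to I')$ be the move that removes a uniformly chosen element and then completes the basis in proportion to the weights. For $g>0$ [17],

$$\Big\langle g\ln \frac g{\langle g\rangle}\Big\rangle\le\frac r2\Big\langle\sum_{I'}P(I\to I')\,[g(I)-g(I')]\ln\frac{g(I)}{g(I')}\Big\rangle .\tag{7}$$

**Lemma 1.** *(a) Any $m$ given sites of one kind are all defects with probability at most $(C\rho)^m$. For sites of both kinds, the bound $(C\rho)^{m/2}$ holds.*

*(b) Suppose that $\phi$ depends on $m$ sites and changes by at most $\kappa$ when one site is changed. Then $P(\phi-\langle\phi\rangle\ge y)\le e^{-cy^2/m\kappa^2}$ for $y\ge0$.*

*Proof.* Let $d$ favourable sites be empty, so that $2Nf+d$ unfavourable sites are filled. If $d=0$, then $w\le3$, and $H(S)\ge\frac32|\partial S|\ge6$ for $S\ne\emptyset,V$. Such a network is stress-free as soon as six different links carry a defect. When $2Nf\ge6$, this is true of at least half of the arrangements with $d=0$. Together with Eq. (2), this proves part (i) of the Theorem. It also gives

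$$P(d)\le2\binom{2N}d\Big(\frac{\varepsilon^2}M\Big)^d\frac{(2MN)^d}{d!}\le2\Big(\frac{2e\varepsilon N}{d}\Big)^{2d}.$$

Hence $\langle d\rangle\le C\varepsilon N$. By periodicity, each site is a defect with probability at most $C\rho$.

Concavity bounds the logarithm by its tangent at $z=1$. Put $z_a=1+t$ on the given sites, using the matroid for favourable sites and its dual for unfavourable ones. The probability in (a) is then at most $(1+t)^{-m}e^{C\rho mt}$, and we take $t=1/C\rho$. For mixed sites, keep the majority kind.

For (b), put $g=e^{t\phi}$ in Eq. (7), with $0<t\le1/\kappa$. If a move changes $\phi$, then it or its reverse removes one of the $m$ sites. Such a removal has probability at most $m/r$. By reversibility, the right side is at most $m(2t\kappa)^2e^2\langle g\rangle$. This says that the derivative of $t^{-1}\ln\langle e^{t\phi}\rangle$ is at most $30m\kappa^2$. Integrating and applying Markov's inequality gives (b) for $y\le m\kappa$. Larger deviations are impossible. ∎

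*3. Pinning local floppy modes.* Define the field $h^0(v)=\frac12\sum_{e\ni v}(w_e-3)$. For any field $h$, set

$$H(S)=\tfrac12w(\partial S)-h(S),\qquad D(S)=\tfrac12w(\partial S)+h(S)=H(V\setminus S)-H(V).$$

For $h=h^0$ this is the function $H$ of Eq. (2), now written as a random-field Ising energy. For a hole $U$ of $S$,

$$H(S\cup U)=H(S)-D(U),\qquad D(S\cup U)=D(S)-H(U).\tag{8}$$

A set with $D(U)<0$ keeps floppy modes even when its surroundings are frozen. We remove such modes, scale by scale, with *pins*. A pin is a bar from a node to the ground, and it raises $h$ at that node by one. Pins are only a device of the proof.

Let $L_0$ be the least power of two above $(\ln1/\rho)^{15}$, and let $L_{i+1}=L_i^{10}$. Let $K$ be the last index with $L_K\le\sqrt n$. A set is *$i$-small* if its diameter is below $L_i/2$.

Level $i=1,\dots,K$ consists of eight passes. They use the eight tilings by cubes of side $L_i$ shifted by the vectors in $\{0,L_i/2\}^3$. Every $i$-small set lies in one of these cubes. In each cube $Q$ of a pass, visit the nodes in lexicographic order, and pin the current node as long as this raises $\min_{U\subset Q}D(U)$.

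Write $h^i,H^i,D^i$ for the functions after level $i$. Put $\Delta^0=h^0$, $\Delta^i=h^i-h^{i-1}$ and $u_i=-\langle h^i(V)\rangle/N$.

**Lemma 2.** *(a) $H^i\ge0$ on all sets, so $u_i\ge0$. For $i\ge1$, $D^i\ge0$ on $i$-small sets.*

*(b) The field $h^i$ is bounded by a constant, has range $10L_i$, and has a law of period $L_i$. Changing one site changes it by at most $C\,256^i$ in $\ell^1$ norm.*

*Proof.* By König's theorem, $6|Q|+\min_{U\subset Q}D(U)$ is the largest number of bars and pins that can each be assigned to an end in $Q$, with at most six per node. This is the matching of the pebble game [22]. It is the rank function of a transversal matroid, and our rule is the greedy algorithm. So a pass ends with $\min D=0$, and no node ever receives more than six pins.

A pin is placed at $v$ only if every minimizer $U$ contains $v$. Suppose that $H(S)=0$ for some $S\ni v$. Submodularity and $H\ge0$ give $H((V\setminus U)\cup S)\le H(V\setminus U)$. Then $U\setminus S$ is a minimizer without $v$, which is a contradiction. As $H$ is integer valued, the pin preserves $H\ge0$.

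Range and period follow from the construction. Now add one bar or pin before a pass in $Q$. The rank reached after the first $q$ nodes rises by 0 or 1, and this rise is nonincreasing in $q$. So the new pins change by at most one. A link touches at most two cubes, so a discrepancy of $a$ pins becomes at most $2a+2$ after a pass. There are $8i$ passes. ∎

If $X$ is connected and not $i$-small, its *$i$-filling* $\bar X$ is $X$ together with its $i$-small holes. Fillings have three properties.

- By Eq. (8) and Lemma 2, filling raises neither $H^i$ nor $D^i$.
- Every contour of $\bar X$ has at least $cL_i$ links. A shorter one would enclose an $i$-small component of $\bar X$ or of its complement.
- Disjoint sets $X,X'$ have disjoint fillings. Indeed, $X$ lies in a hole of $X'$ that is not small, so $\bar X'$ avoids $X$. Then $\bar X'$ lies in a hole of $X$ that is not small.

*4. Surface against bulk.* Fix $0\le j\le K-1$. Let $\ell=\lfloor cL_{j+1}\rfloor$ be the lower bound on the contours of a $(j+1)$-filling. Let $T=T_j=L_{j+2}$, except that $T_{K-1}=n$. In all cases $L_{j+1}^2\le T\le L_{j+1}^{20}$.

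There are two kinds of *bad* cube.

- A cube of side $L_i$, with $i\le j$, is *active* if it receives a pin at level $i$. For $i=0$, it is active if it touches a link that carries a defect.
- For a cube $b$ of side $s$, with $L_0\le s\le T$, let $i(s)$ be the largest $i\le j$ with $L_i\le s$. Put $\chi_b=h^{i(s)}(b)+u_{i(s)}|b|$. The cube is *charged* if $|\chi_b|>s^{7/4}$.

Let $Y_e=C\sum s_b^3$, summed over the bad cubes $b$ that the link $e$ is near, with $s_b$ the side of $b$. Then $Y_e\le CT^3$.

A *walk* is a sequence of $\ell$ links, each within distance $R$ of the previous one. It is *heavy* if the $Y_e$ of its distinct links add up to at least $\ell/12$. A cube of side $T$ is *wild* if it is charged, or if a heavy walk starts within distance $T$ of it. Let $W(S)$ be the number of wild cubes that meet $S$.

**Lemma 3.** *If every contour of $S$ has at least $\ell$ links, then*

$$\begin{aligned}H^j(S)&\ge|\partial S|+(u_j-T^{-5/4})|S|-T^7W(S),\\ D^j(S)&\ge|\partial S|-(u_j+T^{-5/4})|S|-T^7W(S).\end{aligned}$$

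*Proof.* Let $\Pi_s$ average over cubes of side $s$. Telescoping each $\Delta^i$ from scale $L_i$ to scale $T$ gives

$$h^j+u_j=\sum_{i\le j}(1-\Pi_{L_i})\Delta^i+\sum_{L_0\le s<T}(\Pi_s-\Pi_{2s})(h^{i(s)}+u_{i(s)})+\Pi_T(h^j+u_j).$$

We sum this over $S$.

In the first term, only active cubes that are split by $S$ contribute. Each gives at most $CL_i^3$ and has a link of $\partial S$ near it.

In the second term, scale $s$ gives $\sum_b(\sigma_b-\sigma_{b'})\chi_b$. By Eq. (5), this costs each link of $\partial S$ at most $Cs^{-1/4}$ from uncharged cubes, and at most $Cs$ for each charged cube that it is near. The sum of $Cs^{-1/4}$ over $s\ge L_0$ is below $1/4$.

The last term is at most $T^{-5/4}|S|+CT^3W(S)$ in modulus. Finally, a link with $w_e\neq3$ is near an active cube. Altogether,

$$\big|h^j(S)+u_j|S|\big|+\tfrac12\big|w(\partial S)-3|\partial S|\big|\le\tfrac14|\partial S|+Y(\partial S)+T^{-5/4}|S|+CT^3W(S).$$

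A depth-first traversal covers a contour $\Gamma$ by at most $3|\Gamma|/\ell$ walks. Those that are not heavy carry at most $|\Gamma|/4$ in total. A link of a heavy walk has its end in $S$ inside a wild cube. So $Y(\partial S)\le\frac14|\partial S|+CT^6W(S)$, and both bounds follow. ∎

*5. Induction over scales.* Let $(\mathrm A_i)$ be the following statement: any $m$ cubes of side $L_i$ are all active with probability at most $\exp(-mL_i^{1/500})$.

For $i=0,1$, an active cube has a defect within distance $2L_i$. Keeping $m/C$ well separated cubes, Lemma 1(a) gives the bound $(CL_i^3\rho^{1/2})^{m/C}$. Since $L_1^{1/500}\le C(\ln1/\rho)^{0.3}$, both $(\mathrm A_0)$ and $(\mathrm A_1)$ hold.

Call a level $j\le K-2$ *balanced* if $u_j\le T_j^{-9/8}$.

**Lemma 4.** *Assume $(\mathrm A_i)$ for all $i\le j$. Then any $m$ cubes of side $T=T_j$ are all wild with probability at most $\exp(-mT^{1/450})$. If level $j$ is balanced, $(\mathrm A_{j+2})$ also holds.*

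*Proof.* Take $q$ cubes of side $s$. By Lemma 2, any signed sum $\sum\pm\chi_b$ over them has mean zero and depends on at most $Cqs^3$ sites. Its sensitivity to one site is at most $C\,256^{i(s)}\le Cs^{1/100}$. By Lemma 1(b), the cubes are all charged with probability at most

$$2^q\exp(-cqs^{0.48})\le\exp(-qs^{2/5}).$$

The *type* of a bad cube is its kind together with its side. Thus $q$ given cubes are bad of one type with probability at most $e^{-qs^a}$, where $a=2/5$ for charged cubes and $a=1/500$ for active ones.

A bad cube adds at most $Cs^6$ to the sum of $Y_e$ along a walk. A heavy walk is therefore near at least $q=\lceil\ell/s^8\rceil$ bad cubes of some one type, since otherwise its sum would be at most $C\ell/L_0^2$. We call these cubes a *witness*. A charged cube of side $T$ is its own witness.

In every case $qs^a\ge\ell^{1/20}\ge cT^{1/400}$. For active cubes this follows from $s\le L_j$. For charged cubes it follows by treating $s^8\le\ell$ and $s^8>\ell$ separately.

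By Eq. (6), a cube of side $T$ has at most $CT^3(Cs^{24})^q\le CT^3e^{qs^a/2}$ possible witnesses of a given type. Among the $m$ cubes, fix $m'\ge m/C$ that are at mutual distance at least $20T$. Their witnesses are disjoint. There are at most $C\ln T$ types, so $m''=\lceil m'/(C\ln T)\rceil$ of the witnesses share a type. The probability is at most

$$2^{m'}\,C\ln T\,\big[CT^3\exp(-cT^{1/400})\big]^{m''}\le\exp(-mT^{1/450}).$$

Now let level $j$ be balanced, and suppose that $v$ is pinned at level $j+2$. Then a shifted cube of side $T$ containing $v$ contains a set $U$ with $D^{j+1}(U)<0$. Passing to a component, we may take $U$ connected. By Lemma 2 it is not $(j+1)$-small, and its $(j+1)$-filling satisfies

$$D^j(\bar U)\le D^{j+1}(\bar U)<0 .$$

Since $|\bar U|\le CT^3$, Eq. (5) gives $|\bar U|\le CT|\partial\bar U|$. Lemma 3 then forces $W(\bar U)\ge1$, so a wild cube lies within distance $3T$ of $v$.

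Hence $m$ active cubes require at least $m/C$ wild ones, which can be chosen in at most $C^m$ ways. This gives $(\mathrm A_{j+2})$. ∎

Let $J$ be the first unbalanced level, or $J=K-1$ if there is none. By induction, $(\mathrm A_i)$ holds for $i\le J+1$, and the bound on wild cubes holds for $j\le J$. Define

$$Z_j=\Delta^{j+1}(V)+T_j^{11}W(V),$$

with $W$ taken at level $j$.

For nonempty $U\ne V$, $D^0(U)$ equals $\frac32|\partial U|\ge6$ plus the sum of $w_e-3$ over the links that touch $U$. A pin at level 1 therefore needs seven filled unfavourable sites within distance $2L_1$. This has probability at most $(C\rho L_1^3)^7$. For $2\le i\le J+1$ we use $(\mathrm A_i)$ and $L_2^{1/500}\ge(\ln1/\rho)^3$. Summing over the levels,

$$\sum_{j\le J}T_j^2\langle Z_j\rangle\le\rho^6N,\qquad\text{and hence}\qquad u_j\ge u_0-\rho^6\quad(j\le J).\tag{9}$$

*6. Rigidity is all or nothing.* In this step and the next, tight sets have at least two nodes.

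**Lemma 5.** *There is a random variable $\Lambda$, with $\langle\Lambda\rangle\le\rho^5N$, such that:*

*(a) disjoint tight sets of at most $N/2$ nodes each cover at most $\Lambda$ nodes in total;*

*(b) a tight set of more than $N/2$ nodes misses at most $\Lambda$ nodes.*

*Moreover, if $u_0>\rho^5$, the exponential bound in part (iii) of the Theorem holds.*

*Proof.* By a *family* we mean either a collection of disjoint tight sets or the holes of one tight set. We bound the number of nodes that a family covers, scale by scale.

A tight set $X$ has at least three nodes, because $w\le4$. If it is 1-small, then

$$\sum_{e\in E(X)}(w_e-3)=\tfrac32|\partial X|-6\ge6 .$$

A hole $X$ of a tight set has $D^0(X)\le0$, by Eq. (8). So in either case a 1-small member needs six defects of one kind within distance $L_1$ of each of its nodes. Let $\Lambda_0$ count the nodes that have six such defects. Lemma 1(a) gives $\langle\Lambda_0\rangle\le(C\rho L_1^3)^6N$.

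Now let $j\le J$, and let $X$ be a member that is not $(j+1)$-small. Take its $(j+1)$-filling, and put

$$z(X)=\Delta^{j+1}(\bar X)+T^7W(\bar X).$$

The fillings are disjoint, and a wild cube meets at most $CT^3$ of them. So $\sum_Xz(X)\le Z_j$.

A tight set has $H^{j+1}(\bar X)\le6$. A hole of a tight set has $D^{j+1}(\bar X)\le6$, by Eq. (8) and $H^{j+1}\ge0$. Lemma 3 gives

$$|\partial\bar X|+(\pm u_j-T^{-5/4})|\bar X|\le6+z(X),\tag{10}$$

with the plus sign for tight sets and the minus sign for holes.

If $j<J$ and $X$ is $(j+2)$-small, then level $j$ is balanced, $|\bar X|\le CT|\partial\bar X|$ and $|\partial\bar X|\ge\ell$. Equation (10) gives $|\partial\bar X|\le2z(X)$, and hence $|X|\le T^2z(X)$. Therefore the $(J+1)$-small members of a family cover at most

$$\Lambda_1=\Lambda_0+\sum_{j<J}T_j^2Z_j$$

nodes. It remains to treat the larger tight sets, using $j=J$.

*Case 1: level $J$ is unbalanced.* Equation (10) gives $u_J|\bar X|\le4z(X)$. The constant 6 is absorbed by $|\partial\bar X|$, or by $u_JN/4$ if $\bar X=V$. Thus

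$$|\bar X|\le T^2z(X).\tag{11}$$

Disjoint tight sets of any size then cover at most $\Lambda_1+T_J^2Z_J$ nodes. This gives (a). It also gives (b), since a set of more than $N/2$ nodes misses fewer nodes than it covers.

*Case 2: no level is unbalanced.* Then $T=n$. If $|\bar X|\le N/2$, we have $|\bar X|\le Cn|\partial\bar X|$, and Eq. (11) follows as it did for $j<J$. At most one member has $|\bar X|>N/2$. For that member, Eqs. (5) and (10) give

$$N-|\bar X|\le Cn\,(6+n^{-5/4}N+Z_J).$$

Its small holes cover at most $\Lambda_1$ nodes. So it misses at most

$$\Lambda_2=\Lambda_1+T_J^2Z_J+Cn^{-1/4}N$$

nodes. If this member has $|X|\le N/2$, it follows that $|X|\le\Lambda_2$ as well.

In both cases $\Lambda=2\Lambda_2$ satisfies (a) and (b), and Eq. (9) bounds its mean.

Finally, let $u_0>\rho^5$. By Eq. (9), a balanced level $j\le J$ has $T_j^{9/8}\le2\rho^{-5}$. So for large $n$ we are in Case 1, with $T=T_J\le\rho^{-50}$.

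Let a given node lie in a tight set $X$ that is not $(J+1)$-small, and let $\bar X$ meet $p$ cubes of side $T$. A cube adds at most $T^8$ to $z(X)$, and it adds nothing unless it is wild or contains an active cube of level $J+1$. By Eq. (11), at least $q=\lceil pT^{-10}/2\rceil$ of the $p$ cubes have the same one of these two properties.

The $p$ cubes are visited by a path of $2p$ steps between neighbouring cubes. By Eq. (6), there are at most $(CT^{30})^q$ choices for the $q$ cubes. By Lemma 4 and $(\mathrm A_{J+1})$, each choice has probability at most $[T^3\exp(-L_{J+1}^{1/500})]^q$. Since $T=L_{J+1}^{10}$, the total is at most $2\cdot2^{-q}$. Summing over $p\ge m/CT^3$ gives the exponential bound. ∎

*7. Exchange of atoms.* Let $p_k$ be the mean fraction of bridges of length $k$. Lemma 1(a) gives $p_1\le C\rho$ and $p_k\le(C\rho)^{k-2}$ for $k\ge3$. Averaging the identity $k-2=(3-w)+(k-5)_+$ over the links gives

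$$f=\tfrac12u_0+\sum_k(k-5)_+\,p_k .\tag{12}$$

If $f>\varepsilon^3$, then $\rho\le2f^{1/3}$ and $u_0\ge2f-C\rho^4>\rho^5$. Lemma 5 then proves (ii) and (iii). From now on $f\le\varepsilon^3$, so $\rho\le2\varepsilon$. The second assertion in (ii) is then Lemma 5(a,b).

The union of all tight sets of size at most $N/2$ has at most $4\Lambda$ nodes. To see this, merge overlapping sets one at a time. Either we end with disjoint tight sets of size at most $N/2$, or we meet one whose size is between $N/4$ and $N/2$. In the second case $\Lambda\ge N/4$.

Any other link that lies in a tight set lies in a smallest one, and this set misses at most $\Lambda$ nodes. Two consequences follow.

- The mean fraction of ordered pairs of links for which some tight set contains the first link but not the second is $O(\varepsilon^5)$.
- The mean fraction of links that lie in a tight set is $\theta+O(\varepsilon^5)$.

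We now compare networks that differ by moving one atom, much as bond insertions were counted in Ref. [9]. The move takes a pair of bridges from lengths $(k+1,1)$ to lengths $(k,2)$. Summing the weights over all ordered pairs gives

$$\frac{p_{k+1}p_1-\alpha_k}{\lambda_{k+1}\lambda_1}=\frac{p_kp_2-\beta_k}{\lambda_k\lambda_2}+o(1)\qquad(n\to\infty).\tag{13}$$

Here $\alpha_k$ and $\beta_k$ are the mean fractions of pairs that have the required lengths, but for which the move or its reverse, respectively, would create stress. Averages of products factorize because the fraction of bridges of each length is concentrated, by Lemma 1(b).

For $k\le4$, the move transfers one bar between the two links. It creates stress only if a tight set contains the link that gains the bar but not the link that loses it. So $\alpha_k,\beta_k=O(\varepsilon^5)$.

We have $p_2=1-O(\varepsilon)$. The case $k=2$ of Eq. (13) gives $p_1p_3=\varepsilon^2[1+O(\varepsilon)]$. The composition, $\sum_k(k-2)p_k=f$, gives $p_3-p_1=O(\varepsilon^2)$. Hence $p_1$ and $p_3$ both equal $\varepsilon[1+O(\varepsilon)]$. The cases $k=3,4$ then give $p_5=\lambda_5[1+O(\varepsilon)]$.

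The case $k=5$ is different, because bridges of lengths 5 and 6 both carry no bar. The move only removes a bar, so $\alpha_5=0$. Its reverse only adds a bar, to the bridge of length 2, and this creates stress exactly when that bridge lies in a tight set. Therefore $\beta_5=p_5[\theta+O(\varepsilon)]+o(1)$, and

$$p_6=\lambda_6\,[1-\theta+O(\varepsilon)].$$

Longer bridges contribute $O(\varepsilon^5)$ to Eq. (12), which becomes

$$f=\tfrac12u_0+f_c\,(1-\theta)+O(\varepsilon^5).\tag{14}$$

If $u_0\le\rho^5$, this gives $\theta=1-f/f_c+O(\varepsilon)$, and so $f\le f_c[1+O(\varepsilon)]$. If $u_0>\rho^5$, then $\theta=o(1)$ by Lemma 5, and Eq. (14) gives $f\ge f_c[1-O(\varepsilon)]$. In both cases (ii) holds.

When $f\ge(1+C\varepsilon)f_c$ with $C$ large enough, only the second case is possible, and Lemma 5 gives (iii). This completes the proof. ∎

***Discussion.*** Equation (14) shows why there are two transitions. A stress-free network has $2Nf-6$ floppy modes. They either sit inside long chains or soften the skeleton, and $u_0$ measures the second kind. As $f$ decreases, the skeleton runs out of modes first, while the chains still hold about $f_c$ modes per bridge. To shorten a long chain at that point, the network must give the atom to a bridge in the skeleton. The exchange balances only if the reverse move is blocked with probability $1-f/f_c$, and it is blocked precisely by a rigid cluster. This gives the linear law (4), of the kind observed numerically in two dimensions [9].

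The exponent four counts the extra atoms needed to turn an isostatic bridge into one that holds a floppy mode. Since $p_1\simeq\varepsilon$ in the intermediate phase, Eq. (3) expresses the width through the fraction of corner-sharing bridges. The sensitivity to chain lengths agrees qualitatively with Ref. [10].

The law of $H$ does not involve the ES chains. For every $\varepsilon$, rings of this kind therefore act only through the change of variable (1). This confirms the finding of Ref. [5] that $\bar r_{c2}$ rises with the ES fraction, and gives the dependence in closed form.

The lower edge behaves differently from SICA, where it is defined by an averaged constraint count and stays at 2.4. Defined by percolation, it moves up together with $\bar r_{c2}$. From $\eta=0$ to $\eta=1/2$, the stress transition moves from 2.4 to 2.5, while the width shrinks by the factor $25/32$. An intermediate phase is already present at $\eta=0$ on the diamond skeleton, whose smallest rings have twelve or more atoms. At leading order the width is the same for all admissible skeletons, whatever their ring statistics.

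The theorem has limits. The skeleton is fixed, and the chain-length weights are those of Table I. We have not estimated $\varepsilon_0$, and the proof needs it to be very small, so the result does not account for measured widths of order 0.1. The lower edge is located only up to a relative error $O(\varepsilon)$. We do not address whether stress percolates above $\bar r_{c2}$. We also neglect weak non-covalent forces, which can suppress the window [23].

In summary, we have proved that an equilibrium bond-bending network in three dimensions has separate rigidity and stress transitions. We have obtained the stress transition exactly, and the width and percolation probability to leading order, for any content of ES tetrahedra. The natural next problems are weak chemical order and a skeleton that can itself rearrange.
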